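# CONVERGENCE OF THE HAMILTONIAN PATH INTEGRAL IN ARBITRARY CO-ORDINATES ON ARBITRARY RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the hamiltonian path integral of Kapoor and Sharan, built from classical trajectories and local scaling of time, converges in real time. The configuration space may be any Riemannian manifold, complete or not. The potentials are smooth but may be arbitrarily singular at its boundary, provided the Schrödinger operator is bounded below or essentially self-adjoint. No $\hbar^2$ term is added, no curvature term appears, and in the semibounded case the path integral selects the Friedrichs extension. On closed manifolds we obtain a sharp error estimate, uniform in $\hbar$. We apply the results to the sphere and to Coulomb systems, and extend the scaling relation to a class of momentum dependent scaling functions.

## 1. Introduction

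A path integral written in curvilinear co-ordinates, or on a curved space, usually needs a correction of order $\hbar^2$ to its action [1]. Kapoor [2], and Kapoor and Sharan [3,4], proposed a hamiltonian scheme which avoids it. They iterate a short time propagator made from two classical trajectories, and combine it with the local scaling of time of Duru and Kleinert [5]. Their central result is that the scaling function $\sqrt g$ leads to the Schrödinger equation with the Laplace–Beltrami operator.

Their derivation is an expansion to first order in time, and it assumes that the continuum limit exists. Moreover, the differential equation and the initial condition need not determine the propagator. In polar co-ordinates, or for the potential $b/x^2$, the operator can have many self-adjoint extensions. Ref. 4 also leaves open the particle on a sphere and scaling functions which depend on momenta.

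Rigorous work on real time slicing has mostly concerned flat space. It includes Nelson's treatment of singular potentials [6] and Fujiwara's theory of piecewise classical paths [7]. The phase space constructions of ref. 8 use mixed generating functions, as we do. They assume bounded second derivatives of the hamiltonian, which excludes a variable metric. Local scaling of time has been justified in imaginary time [9].

In curved space there are real time results for compact rank one symmetric spaces and compact Lie groups [10]. The most general theorem known to us is Fukushima's [11], for lagrangian time slicing on a closed manifold with a smooth scalar potential. Its limit contains DeWitt's term $\hbar^2R/12$. For a partition of mesh $|\Delta|$ the error is $O(|\Delta|^{\nu})$ on the Sobolev space $H^{1+\nu}$, for $0<\nu\le 1/2$, uniformly in $\hbar$.

We go beyond these results in three ways.

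1. We prove convergence on every Riemannian manifold, with magnetic fields and with no bounds on curvature, and we identify the self-adjoint operator in the limit. Co-ordinate singularities, Coulomb singularities and hard walls are included.
2. On closed manifolds the error is $O(|\Delta|^r)$ on $H^r$ for $0\le r\le1$, and this exponent is optimal. Thus $H^1$ data give order $1$, whereas ref. 11 reaches order $1/2$ with $H^{3/2}$ data.
3. In a bounded region we prove a scaling relation for a class of functions $\alpha(q,p)$.

From ref. 11 we borrow the rescaling of momenta by the time step and the customary division of the proof into stability and consistency. Repeated restriction of an exact evolution to a region is known to produce Dirichlet conditions. This is the Zeno effect of ref. 12, for which Exner and Ichinose [13] give an abstract product formula with equal steps and no rate. We do not use that formula. Sec. 4.2 gives a direct argument which allows approximate propagators and unequal steps, and yields a rate.

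Sec. 2 contains the definitions and the two main theorems, which are proved in Secs. 3 to 5. Applications follow in Sec. 6, and momentum dependent scaling in Sec. 7.

## 2. Definition of the path integrals and main results

*2.1 Co-ordinates and hamiltonians:* Let $(M,g)$ be a Riemannian manifold of dimension $n$. Fix an atlas whose transition maps have Jacobian $\pm1$. Then $d^nq$ is a measure on $M$, and $\sqrt g=(\det g_{ij})^{1/2}$ is a function on $M$.

Any single system of co-ordinates is such an atlas, also when some of the co-ordinates are angles. Every manifold has one: if a positive density reads $\varrho\, d^nq$ in a co-ordinate cube, replace $q^1$ by $\int\varrho\,dq^1$. Unless stated otherwise, $L^2$ refers to $d^nq$. We take $0<\hbar\le1$.

The classical hamiltonian is

$$H=\frac1{2m}g^{ij}(p_i-A_i)(p_j-A_j)+V ,$$

with $A$ and $V$ real and smooth on $M$. Points where they are singular are removed from $M$. For smooth $\alpha(q)>0$ and real $E$, the function $\alpha(H-E)$ has the form

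$$h=\tfrac12G^{ij}(q)(p_i-A_i)(p_j-A_j)+W(q), \tag{2.1}$$

with $G$ positive definite. For any such $h$ we write

$$\pi_i=-i\hbar\partial_i-A_i,\qquad \hat h=\tfrac12\pi_iG^{ij}\pi_j+W,\qquad L=\partial_iG^{ij}\partial_j .$$

These operators agree on overlapping charts.

A *box* is an open set $D\subset M$ whose closure is a compact submanifold with smooth, possibly empty, boundary. Every $M$ is an increasing union of boxes. We denote multiplication by the indicator of $D$ by $P$, and the Dirichlet realization of $\hat h$ in $L^2(D)$ by $\hat h_D$.

*2.2 The first path integral:* In a chart, consider the trajectory of $h$ with momentum $p$ at time $0$ and position $q$ at time $s$. Let $y$ be its position at time $0$, and put

$$S(s,q,p)=p\cdot y+\int_0^s\big(p(s')\cdot\dot q(s')-h\big)\,ds',\qquad J=\det\frac{\partial^2S}{\partial q\,\partial p}.$$

We show in Sec. 3 that, for $q$ in a compact set, there is a $\delta>0$ such that a unique trajectory with $y$ near $q$ exists when $|s|,|sp|\le\delta$. For a real smooth function $a$ with compact support in the chart, define the mixed propagator

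$$\Omega^a_s(q,p)=(2\pi\hbar)^{-n/2}\,a(y)\sqrt J\,e^{iS/\hbar}. \tag{2.2}$$

Given a box $D$, choose finitely many real smooth functions $\theta_j,\chi_j$, each pair compactly supported in one chart, and put $\varphi_j=\theta_j^2$. We require that

- $\Theta=\sum_j\varphi_j$ is at most $1$, and equals $1$ on an open set $O\supset\bar D$;
- $\chi_j=1$ near the support of $\theta_j$.

Choose also $\kappa\in C_c^\infty(\{|\xi|<\delta\})$ with $0\le\kappa\le1$ and $\kappa=1$ near $0$. The short time propagator is the operator with kernel

$$T_\epsilon(q,q_0)=\sum_j\int d^np\;\kappa(\epsilon p)\,\Omega^{\chi_j}_{\epsilon/2}(q,p)\,\overline{\Omega^{\varphi_j}_{-\epsilon/2}(q_0,p)} . \tag{2.3}$$

With one chart and small $\delta$, the weights equal $1$ for $q,q_0\in D$. Since $S(\epsilon/2,q,p)$ and $-S(-\epsilon/2,q_0,p)$ are the functions $S_{++}$ and $S_{--}$ of ref. 4, (2.3) is then the propagator of that paper with the factor $\kappa$ inserted. Some such factor is needed, because for large $|\epsilon p|$ the trajectories may leave the chart or cease to be unique. It tends to $1$ as $\epsilon\to0$.

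For a partition $\Delta=(\epsilon_1,\dots,\epsilon_N)$ of $t=\sum\epsilon_k$, with mesh $|\Delta|=\max\epsilon_k\le\delta$, set

$$K_\Delta=PT_{\epsilon_N}P\cdots PT_{\epsilon_1}P,\qquad K_D[h](t)=\lim_{|\Delta|\to0}K_\Delta . \tag{2.4}$$

The kernel of $K_\Delta$ is an absolutely convergent integral over $N$ momenta and $N-1$ positions in $D$. All limits of operators are strong limits.

*2.3 The second path integral:* For $t>0$, the path integral with local scaling of time is

$$\mathcal K_D(t)=\lim_{\eta,\eta'\downarrow0}\int\frac{dE}{2\pi\hbar}\,e^{-(iEt+\eta'|E|)/\hbar}\int_0^\infty d\sigma\,e^{-\eta\sigma/\hbar}\,\sqrt\alpha\;K_D[\alpha(H-E)](\sigma)\,\sqrt\alpha . \tag{2.5}$$

This is the definition of ref. 4, with Abel summation of the two integrals. Finally, let boxes $D_1\subset D_2\subset\cdots$ exhaust $M$. Passing to the measure $\sqrt g\,d^nq$, we define

$$\mathcal K[H,\sqrt g,\alpha](t)=\lim_{l\to\infty}g^{-1/4}\,\mathcal K_{D_l}(t)\,g^{1/4}. \tag{2.6}$$

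*2.4 Main results:* On a closed manifold put $\Lambda=\hat h+1+\max|W|\ge1$ and $\|f\|_r=\|\Lambda^{r/2}f\|$. These are Sobolev norms of order $r$. In particular $\|f\|_1$ is equivalent to $\|f\|+\|\hbar\nabla f\|$, uniformly in $\hbar$.

**Theorem 1.** *Let $h$ be of the form (2.1), let $D$ be a box, and consider partitions of times $t\le t_*$.*

*(a) For every $f\in L^2(D)$, $\|K_\Delta f-e^{-it\hat h_D/\hbar}f\|\to0$ as $|\Delta|\to0$, uniformly over these partitions. If $f$ lies in the domain of every power of $\hat h_D$, the error is $O(|\Delta|^\gamma)$ for each $\gamma<1/4$.*

*(b) If $M$ is closed and $D=M$, then for $0\le r\le1$*

$$\|K_\Delta f-e^{-it\hat h/\hbar}f\|\le C\,|\Delta|^r\,\|f\|_r , \tag{2.7}$$

*with $C$ independent of $f$, $\Delta$ and $\hbar$. For no such $r$ can the exponent of $|\Delta|$ be increased.*

Let $\nabla^2$ be the Laplace–Beltrami operator, and put $u=(\alpha/\sqrt g)^{1/2}$. On $C_c^\infty(M)\subset L^2(\sqrt g\,d^nq)$ define

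$$\hat H=\frac1{2m\sqrt g}\,\pi_i\sqrt g\,g^{ij}\pi_j+V,\qquad \hat H_\alpha=\hat H+\frac{\hbar^2}{2m}\frac{\nabla^2u}{u}. \tag{2.8}$$

**Theorem 2.** *Suppose that $\hat H_\alpha$ is bounded below or essentially self-adjoint. Let $\mathbf H_\alpha$ be its Friedrichs extension in the first case and its closure in the second. Then the limits (2.4)–(2.6) exist, and*

$$\mathcal K[H,\sqrt g,\alpha](t)=e^{-it\mathbf H_\alpha/\hbar}. \tag{2.9}$$

*The result does not depend on the partitions, the weights, the cutoff $\kappa$ or the boxes. For $\alpha=\sqrt g$ one has $\hat H_\alpha=\hat H$, so the result does not depend on the co-ordinates either.*

We add two remarks.

1. For $A=0$, the differential expression (2.8) is the one found formally in refs. 3 and 4, written covariantly. It shows that a scaling function gives no $\hbar^2$ term exactly when $u$ is harmonic.
2. Every $(M,g)$ has an atlas with $\sqrt g=1$. In such an atlas the products (2.4) alone, followed by $D\uparrow M$, give the Laplace–Beltrami evolution.

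## 3. Estimates for the short time propagator

The kernel (2.3) involves only a compact part of $M$. We embed a neighbourhood of that part in a closed manifold $X$, by doubling a larger box, and extend the measure and $G,A,W$ smoothly. If $M$ is closed we take $X=M$. On $X$ put $U(s)=e^{-is\hat h/\hbar}$, which preserves every norm $\|\cdot\|_r$.

We write $\tau=\epsilon/2$ and $\hat p=-i\hbar\partial$. In a chart, $\mathcal F$ is the unitary transform to the momentum representation. Constants in this section are independent of $\epsilon$ and $\hbar$.

*Step 1: Classical trajectories.* For $0\le z\le1$ set $x(z)=q(sz)$ and $\xi(z)=s\,p(sz)$. These variables obey Hamilton's equations for

$$h_s(x,\xi)=\tfrac12G^{ij}(\xi_i-sA_i)(\xi_j-sA_j)+s^2W ,$$

which is smooth in $s$ through $s=0$. Write $\xi=\xi(0)=sp$ and $\xi'=\xi(1)$.

At $(s,\xi)=(0,0)$ every trajectory is at rest. For $|s|,|\xi|\le\delta$ with $\delta$ small, the map $y\mapsto x(1)$ is therefore $C^1$-close to the identity on a given compact set. It has a smooth inverse $y(s,q,\xi)$, and

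$$S(s,q,p)=s^{-1}\Psi(s,q,sp),\qquad \Psi=\xi\cdot y+\int_0^1\big(\xi(z)\cdot\dot x(z)-h_s\big)\,dz ,$$

where $\Psi$ is smooth in $(s,q,\xi)$. Hamilton–Jacobi theory gives

$$\partial_sS+h(q,\partial_qS)=0,\qquad \partial_\xi\Psi=y,\qquad\partial_q\Psi=\xi',\qquad J=\det(\partial y/\partial q).$$

At $(s,\xi)=(0,0)$ we have $y=q$, $J=1$, $\xi'=0$ and $\partial\xi'/\partial\xi=1$. Taylor's formula then gives

$$\xi'=\Gamma\xi+s\,w , \tag{3.1}$$

with a smooth matrix $\Gamma$ close to $1$ and a smooth vector $w$. For small $\delta$, the amplitude $c=a(y)\sqrt J$ has its $q$-support in a fixed compact subset of the chart.

*Step 2: An $L^2$ bound.* Let $b(s,q,\xi)$ be smooth, with such a $q$-support. For $0<|s|\le\tau$ and $v\in L^2(\{|p|\le\delta/\epsilon\})$ define

$$I_s[b]v(q)=(2\pi\hbar)^{-n/2}\int e^{iS(s,q,p)/\hbar}\,b(s,q,sp)\,v(p)\,d^np .$$

Regarded as an operator on this space, $\Omega_s^a=I_s[c]$.

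We use Hörmander's theorem [14]. If $\Psi(q,\xi)$ is real and smooth, $b\in C_c^\infty$, and $\det\partial_q\partial_\xi\Psi\ne0$ on the support of $b$, then the operator with kernel $e^{i\lambda\Psi}b$ has $L^2$ norm at most $C|\lambda|^{-n/2}$. The constant is uniform when $\Psi$ and $b$ depend smoothly on a parameter in a compact set.

Here $|sp|\le\delta/2$, so we may cut $b$ off smoothly in $\xi$. Substitute $\xi=sp$ and take $\lambda=1/\hbar s$. The powers of $\hbar$ and $s$ cancel, leaving

$$\|I_s[b]\|\le C_b . \tag{3.2}$$

Differentiation under the integral also gives

$$I_s[\xi'_lb]=s\,\hat p_lI_s[b]+i\hbar s\,I_s[\partial_lb]. \tag{3.3}$$

*Step 3: Comparison with the exact evolution.* At fixed $p$, let $\mathsf v^i=G^{ij}(\partial_jS-A_j)$ be the velocity field of the trajectories. The point $y$ is constant along them, and $\partial_sJ+\partial_i(J\mathsf v^i)=0$. Hence

$$\partial_sc+\mathsf v^i\partial_ic+\tfrac12(\partial_i\mathsf v^i)\,c=0 .$$

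Together with the Hamilton–Jacobi equation this yields

$$(i\hbar\partial_s-\hat h)\big(ce^{iS/\hbar}\big)=\tfrac12\hbar^2(Lc)\,e^{iS/\hbar}.$$

Since $c$ is compactly supported in the chart, this identity holds on $X$. Duhamel's formula gives

$$\Omega_s^a=U(s)\,a\mathcal F^*-\frac{i\hbar}2\int_0^sU(s-s')\,I_{s'}[Lc]\,ds' . \tag{3.4}$$

By (3.2), the last term is $O(|s|)$ in norm.

*Step 4: The next order.* Put $d=Lc-(La)(y)\sqrt J$, so that $I_s[Lc]=\Omega_s^{La}+I_s[d]$. Apply (3.4) to $\Omega^{La}_{s'}$ and insert the result in (3.4). With the notation $a_s=a-\frac{i\hbar s}2La$, we obtain

$$\Omega^a_s=U(s)\,a_s\mathcal F^*+Y^a_s,\qquad Y_s^a=-\frac{i\hbar}2\int_0^sU(s-s')\,I_{s'}[d]\,ds'+O(s^2). \tag{3.5}$$

The function $d$ vanishes at $(s,\xi)=(0,0)$ for every $q$. By Taylor's formula and (3.1), it can be written in two ways with smooth coefficients:

$$d=s\,d_0+\sum_l\xi_l\,d_l=s\,d_0'+\sum_l\xi'_l\,d_l' .$$

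The first form gives $I_s[d]=sI_s[d_0]+s\sum_lI_s[d_l]\,p_l$. The second, with (3.3), gives $\|I_s[d]^*f\|\le C|s|\,\|f\|_1$. Therefore

$$\|Y^a_sv\|\le Cs^2\|(1+|p|)v\|,\qquad\|(Y_s^a)^*f\|\le Cs^2\|f\|_1,\qquad\|Y^a_s\|\le C\epsilon . \tag{3.6}$$

The third bound follows from the first, because $|p|\le\delta/\epsilon$.

*Step 5: Joining the two halves.* Let $\hat\kappa_j=\kappa(\epsilon\hat p)$ in the $j$th chart. Note that $\overline{a_{-\tau}}=a_\tau$. Inserting (3.5) in (2.3) gives

$$T_\epsilon=U(\tau)M_\epsilon U(\tau)+R_\epsilon,\qquad M_\epsilon=\sum_j\chi_{j,\tau}\,\hat\kappa_j\,\varphi_{j,\tau}, \tag{3.7}$$

where

$$R_\epsilon=\sum_j\Big(Y_\tau^{\chi_j}\,\kappa(\epsilon p)\,\mathcal F\varphi_{j,\tau}U(\tau)+\Omega_\tau^{\chi_j}\,\kappa(\epsilon p)\,(Y^{\varphi_j}_{-\tau})^*\Big).$$

By (3.2) and (3.6),

$$\|R_\epsilon\|\le C\epsilon,\qquad\|R_\epsilon f\|\le C\epsilon^2\|f\|_1 . \tag{3.8}$$

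For any $\kappa_1\in C_c^\infty(\mathbb R^n)$, the operator $\kappa_1(\epsilon\hat p)$ is convolution with a Schwartz function rescaled to width $\hbar\epsilon$. For Lipschitz $\theta$, Young's inequality gives

$$\|[\theta,\kappa_1(\epsilon\hat p)]\|\le C\epsilon . \tag{3.9}$$

It follows that $M_\epsilon=\sum_j\theta_j\hat\kappa_j\theta_j+O(\epsilon)$. The sum is self-adjoint and lies between $0$ and $\Theta\le1$. Hence

$$\|T_\epsilon\|\le1+C\epsilon . \tag{3.10}$$

Since $\chi_{j,\tau}=1$ on the support of $\varphi_j$, we also have the exact identity

$$M_\epsilon=\Theta_\tau-\sum_j\chi_{j,\tau}(1-\hat\kappa_j)\varphi_{j,\tau},\qquad \Theta_\tau=1\ \text{ on }O. \tag{3.11}$$

Thus the weights produce no $\hbar^2$ potential in $O$.

*Step 6: The momentum cutoff.* Let $\mathcal L_\epsilon$ be the spectral subspace $\{\Lambda\le c_0\epsilon^{-2}\}$. We claim that, for a suitable $c_0>0$,

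$$\|(1-\hat\kappa_j)\varphi_{j,\tau}f\|\le C\epsilon^2\|f\|_1\qquad(f\in\mathcal L_\epsilon). \tag{3.12}$$

It suffices to treat $B=(1-\hat\kappa_j)a$, with $a=\varphi_j$ or $a=L\varphi_j$, as a map into $L^2(\mathbb R^n)$. Extend $G$ from a neighbourhood of the support of $a$ to a uniformly positive matrix on $\mathbb R^n$, constant at infinity. Put $\Lambda_0=\frac12\hat p_kG^{kl}\hat p_l$.

The function $\mathcal FBf$ vanishes on a ball of radius proportional to $1/\epsilon$. So $\langle Bf,\Lambda_0Bf\rangle\ge2c_0\epsilon^{-2}\|Bf\|^2$ for some $c_0>0$, and

$$\|Bf\|\le\frac{\epsilon^2}{2c_0}\|\Lambda_0Bf\| .$$

Next,

$$\Lambda_0B-B\Lambda=(1-\hat\kappa_j)(\Lambda_0a-a\Lambda)-\tfrac12\hat p_k[G^{kl},\hat\kappa_j]\,\hat p_l\,a .$$

The operator $\Lambda_0a-a\Lambda$ is of first order in $\hat p$, with bounded coefficients. The operator

$$\hat p_k[G^{kl},\hat\kappa_j]=[\hat p_k,G^{kl}]\hat\kappa_j+[G^{kl},\hat p_k\hat\kappa_j]$$

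is uniformly bounded, by (3.9) with $\kappa_1=\xi_k\kappa$. Hence

$$\|Bf\|\le\frac{\epsilon^2}{2c_0}\|B\Lambda f\|+C\epsilon^2\|f\|_1 .$$

Let $n_B<\infty$ be the norm of $B$ on $(\mathcal L_\epsilon,\|\cdot\|_1)$. On this space $\Lambda$ has norm at most $c_0\epsilon^{-2}$. Thus $n_B\le\frac12n_B+C\epsilon^2$, which proves (3.12).

## 4. The continuum limit

*4.1 Closed manifolds:* We prove Theorem 1(b). Here $O=X$, so (3.7), (3.8), (3.11) and (3.12) give

$$\|(T_\epsilon-U(\epsilon))f\|\le C\epsilon^2\|f\|_1\qquad(f\in\mathcal L_\epsilon).$$

Split $f=f'+f''$, where $f'$ is the projection of $f$ on $\mathcal L_{|\Delta|}$. By the spectral theorem,

$$\|f'\|_1\le C|\Delta|^{r-1}\|f\|_r,\qquad\|f''\|\le C|\Delta|^r\|f\|_r .$$

With $t_k=\epsilon_1+\dots+\epsilon_k$ we have

$$K_\Delta-U(t)=\sum_kT_{\epsilon_N}\cdots T_{\epsilon_{k+1}}\big(T_{\epsilon_k}-U(\epsilon_k)\big)U(t_{k-1}).$$

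Each $U(t_{k-1})f'$ lies in $\mathcal L_{\epsilon_k}$. By (3.10), the error on $f'$ is at most $Ce^{Ct}\,t\,|\Delta|\,\|f'\|_1$. The error on $f''$ is at most $(1+e^{Ct})\|f''\|$. This proves (2.7).

To see that the exponent is optimal, fix $t>0$ and $\hbar$, and take $N$ equal steps $\epsilon=t/N$. Equations (3.2) and (3.3) give $\|T_\epsilon f\|_1\le C\epsilon^{-1}\|f\|$, and so $\|K_\Delta f\|_1\le C_1\epsilon^{-1}\|f\|$. If $\Lambda f=\lambda^2f$ and $\|f\|=1$, then

$$|\langle U(t)f,K_\Delta f\rangle|\le C_1/(\lambda\epsilon).$$

For each large eigenvalue choose $N$ with $2C_1\le\lambda\epsilon\le4C_1$. The error is then at least $1/2$, while $\epsilon^r\|f\|_r\le(4C_1)^r$. Since $\epsilon\to0$ as $\lambda\to\infty$, no larger exponent is possible. ∎

*4.2 A box with a wall:* We prove Theorem 1(a). From now on $\hbar$ is fixed, and constants may depend on it.

The difficulty is that a Dirichlet solution, extended by zero, has a kink at the wall. We shall continue it smoothly for a short distance beyond the wall. The added piece is orthogonal to the error already present inside $D$, so these contributions accumulate in squares.

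*Step 1: Locality.* If a smooth function $\Phi$ has support disjoint from a measurable set $Z$, then $\hat h^k\Phi=0$ on $Z$ for every $k$. Subtracting from $U(s)$ its Taylor polynomial of degree $k-1$, we get

$$\|1_ZU(s)\Phi\|\le C_k|s|^k\|\Phi\|_{2k}. \tag{4.1}$$

Let $\Phi$ be supported in $O$. Apply (4.1) with $Z=X\setminus O$ to the term $\Theta_\tau-1$ arising from (3.11). For the other terms use $|1-\kappa(\epsilon p)|\le C_k|\epsilon p|^k$. With (3.7) and (3.8) this gives

$$\|(T_\epsilon-U(\epsilon))\Phi\|\le C\epsilon^2\|\Phi\|_1+C_k\epsilon^k\|\Phi\|_{2k}. \tag{4.2}$$

*Step 2: Continuation beyond the wall.* Let $f$ be in the domain of every power of $\hat h_D$, and put $\psi(t)=e^{-it\hat h_D/\hbar}f$. By elliptic regularity, $\psi(t)$ is bounded in every $C^k(\bar D)$ uniformly in $t$, and it vanishes on $\partial D$.

Seeley's theorem [15] provides a continuous linear extension map $C^\infty(\bar D)\to C^\infty(X)$. After multiplication by a fixed cutoff, we obtain extensions $\tilde\psi(t)$ supported in $O$ and bounded in every $C^k$.

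Fix $0<\gamma<1/4$ and put $\ell=\epsilon^{(1+2\gamma)/3}$. For small $\epsilon$, choose a smooth $\zeta$ equal to $1$ within distance $\ell$ of $D$ and to $0$ beyond distance $2\ell$, with $k$th derivatives $O(\ell^{-k})$. Put $\Phi=\zeta\tilde\psi(t)$.

Outside $D$, the function $\Phi$ is $O(\ell)$ and is supported in a layer of volume $O(\ell)$. Therefore

$$P\Phi=\psi(t),\qquad\|(1-P)\Phi\|^2\le C\ell^3=C\epsilon^{1+2\gamma}. \tag{4.3}$$

Both $\|\Phi\|_k$ and $\|\tilde\psi-\Phi\|_k$ are $O(\ell^{-k})$.

*Step 3: One time step.* The support of $\tilde\psi-\Phi$ does not meet $D$. By (4.1) and (4.2),

$$\|PT_\epsilon\Phi-PU(\epsilon)\tilde\psi(t)\|\le C\epsilon^2\ell^{-1}+C_k(\epsilon/\ell^2)^k .$$

We have $\ell\ge\epsilon^{1/2}$ and $\epsilon/\ell^2=\epsilon^{(1-4\gamma)/3}$. For large $k$ the right hand side is thus $O(\epsilon^{3/2})$. Also, because $\hat h$ is a local operator,

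$$PU(\epsilon)\tilde\psi(t)=\psi(t)-\frac{i\epsilon}\hbar\hat h_D\psi(t)+O(\epsilon^2)=\psi(t+\epsilon)+O(\epsilon^2).$$

Hence

$$\|PT_\epsilon\Phi-\psi(t+\epsilon)\|\le C\epsilon^{3/2}. \tag{4.4}$$

*Step 4: Adding the errors.* Put $f_0=f$, $f_k=PT_{\epsilon_k}f_{k-1}$ and $e_k=\|f_k-\psi(t_k)\|$. Let $\Phi$ be the function of Step 2 for $t=t_{k-1}$ and $\epsilon=\epsilon_k$. Then

$$f_k-\psi(t_k)=PT_{\epsilon_k}(f_{k-1}-\Phi)+\big(PT_{\epsilon_k}\Phi-\psi(t_k)\big).$$

Since $f_{k-1}$ vanishes outside $D$,

$$\|f_{k-1}-\Phi\|^2=e_{k-1}^2+\|(1-P)\Phi\|^2 .$$

Using (3.10), (4.3) and (4.4) we find

$$e_k\le(1+C\epsilon_k)\big(e_{k-1}^2+C\epsilon_k^{1+2\gamma}\big)^{1/2}+C\epsilon_k^{3/2}.$$

For nonnegative numbers, $\sqrt{(x+y)^2+z^2}\le\sqrt{x^2+z^2}+y$. Induction from $e_0=0$ now gives

$$e_N\le e^{Ct}\Big[\Big(C\sum_k\epsilon_k^{1+2\gamma}\Big)^{1/2}+C\sum_k\epsilon_k^{3/2}\Big]\le C'|\Delta|^\gamma .$$

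The vectors $f$ considered are dense in $L^2(D)$, and $\|K_\Delta\|\le e^{Ct}$. Convergence for every $f$ follows. ∎

## 5. Local scaling of time and removal of the wall

We now prove Theorem 2.

*Step 1: The integrals over $\sigma$ and $E$.* Let $\hat h_0$ be the Dirichlet operator in $D$ associated with $\alpha H$, and let $\hat\alpha$ be multiplication by $\alpha$. Theorem 1 gives

$$K_D[\alpha(H-E)](\sigma)=e^{-i\sigma(\hat h_0-E\hat\alpha)/\hbar}. \tag{5.1}$$

This limit is taken at fixed $E$, so no uniformity in $E$ is required. In the rest of this step we use only that $\hat h_0$ is self-adjoint and that $\hat\alpha$ is bounded, positive and boundedly invertible.

The operator $\hat Z_D=\hat\alpha^{-1/2}\hat h_0\hat\alpha^{-1/2}$ is self-adjoint. For $t'\ge0$, the semigroup

$$\mathcal U_\eta(t')=\exp\big[-it'(\hat Z_D-i\eta\hat\alpha^{-1})/\hbar\big]$$

has norm at most $\exp[-\eta t'/(\hbar\|\hat\alpha\|)]$. The $\sigma$ integral in (2.5) equals

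$$-i\hbar\,\hat\alpha^{1/2}(\hat h_0-E\hat\alpha-i\eta)^{-1}\hat\alpha^{1/2}=-i\hbar\,(\hat Z_D-i\eta\hat\alpha^{-1}-E)^{-1}=\int_0^\infty e^{iEt'/\hbar}\,\mathcal U_\eta(t')\,dt' .$$

By Fubini's theorem, the $E$ integral turns this into

$$\frac1\pi\int_0^\infty\frac{\eta'}{(t-t')^2+\eta'^2}\;\mathcal U_\eta(t')\,dt' .$$

Duhamel's formula gives $\|\mathcal U_\eta(t')-e^{-it'\hat Z_D/\hbar}\|\le\min(2,C\eta t')$. The Poisson kernel concentrates at $t'=t>0$ as $\eta'\to0$. Hence

$$\mathcal K_D(t)=e^{-it\hat Z_D/\hbar}. \tag{5.2}$$

*Step 2: The differential operator.* Multiplication by a smooth positive function preserves the domain $H^2(D)\cap H_0^1(D)$. With $\alpha=u^2\sqrt g$ we have

$$g^{-1/4}\hat Z_D\,g^{1/4}f=\frac1{2m\,u\sqrt g}\,\pi_i\Big(u^2\sqrt g\,g^{ij}\pi_j\frac fu\Big)+Vf .$$

Insert $u^2\pi_j(f/u)=u\,\pi_jf+i\hbar f\,\partial_ju$. The two terms containing $g^{ij}\partial_iu\,\pi_jf$ cancel, and what remains is $\hat H_\alpha f$. Thus $g^{-1/4}\hat Z_Dg^{1/4}$ is the Dirichlet realization of $\hat H_\alpha$ in $D$.

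*Step 3: The limit $D_l\uparrow M$.* We work in $L^2(\sqrt g\,d^nq)$. Let $\mathbf H_l$ be the Dirichlet realization in $D_l$, extended by the zero operator on $L^2(M\setminus D_l)$. The projections $P_l$ onto $L^2(D_l)$ tend strongly to $1$.

Suppose first that $\hat H_\alpha$ is essentially self-adjoint. For $f\in C_c^\infty(M)$ and large $l$,

$$(\mathbf H_l-i)^{-1}(\hat H_\alpha-i)f=f .$$

The vectors $(\hat H_\alpha-i)f$ are dense, so the resolvents of $\mathbf H_l$ converge strongly to that of $\mathbf H_\alpha$.

Suppose next that $\hat H_\alpha+c\ge1$, with a constant $c\ge1$. Let $\mathcal V$ be the completion of $C_c^\infty(M)$ in the norm $\langle f,(\hat H_\alpha+c)f\rangle^{1/2}$. This is the form domain of the Friedrichs extension.

By the weak form of the resolvent equation, $(\mathbf H_l+c)^{-1}P_lf$ is the orthogonal projection in $\mathcal V$ of $(\mathbf H_\alpha+c)^{-1}f$ onto $H_0^1(D_l)$. These subspaces increase, and their union is dense in $\mathcal V$. So again the resolvents converge strongly.

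Strong resolvent convergence of self-adjoint operators implies strong convergence of their unitary groups (Trotter's theorem [16]). Since $P_l\to1$, equation (2.9) follows from (5.2). ∎

## 6. Singular co-ordinates and exact path integration

Throughout this section $\alpha=\sqrt g$ and $A=0$. The closed formulas quoted are known. What is new is that they are the values of the path integral (2.6).

*6.1 Removable singularities:* Let $\tilde M$ be a complete Riemannian manifold, and let $\Sigma$ be a finite union of closed submanifolds of codimension at least $2$. Let the co-ordinates and $V$ be smooth on $M=\tilde M\setminus\Sigma$. Assume that $|V|$ is form bounded with respect to $-\hbar^2\nabla^2/2m$ on $\tilde M$, with relative bound less than $1$.

**Corollary.** *The path integral on $M$ equals the propagator of the usual hamiltonian on $\tilde M$, namely the form sum of $-\hbar^2\nabla^2/2m$ and $V$.*

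*Proof.* The operator is bounded below, and its form norm is equivalent to that of $H^1(\tilde M)$. By Theorem 2 it is enough to show that $C_c^\infty(M)$ is dense in $H^1(\tilde M)$. Since $\tilde M$ is complete, $C_c^\infty(\tilde M)$ is dense.

Let $x$ be the distance to one of the submanifolds, and put

$$\zeta_k=\frac{\ln(k^2x)}{\ln k}\qquad(k^{-2}\le x\le k^{-1}), \tag{6.1}$$

with $\zeta_k=0$ for smaller $x$ and $\zeta_k=1$ for larger $x$. On compact sets, $\int|\nabla\zeta_k|^2=O(1/\ln k)$. Multiplying a function in $C_c^\infty(\tilde M)$ by one such factor for each submanifold, and smoothing, gives the required approximation. ∎

*6.2 Particle on a sphere:* Polar angles cover the sphere $S^n$ of radius $R$, $n\ge2$, except for a subsphere of codimension $2$. The corollary applies with $V=0$. The path integral in polar angles, set up with the classical hamiltonian alone, therefore has the kernel

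$$\sum_{l=0}^\infty\frac{2l+n-1}{(n-1)\,\mathrm{vol}(S^n)}\;C_l^{(n-1)/2}(\cos\vartheta)\,\exp\Big[-\frac{i\hbar t\,l(l+n-1)}{2mR^2}\Big].$$

Here $\vartheta$ is the angle between the end points and $C_l^{(n-1)/2}$ is a Gegenbauer polynomial. The series is the spectral expansion and converges in the strong operator sense. This settles, within the scheme, the case left open in ref. 4. Evaluations by other lattice prescriptions are in ref. 17.

*6.3 Coulomb systems:* By Hardy's inequality, $e^2/r$ in three dimensions has relative form bound zero. Spherical and parabolic co-ordinates fail only on the polar axis, which has codimension $2$ and contains the nucleus. Both therefore give exactly the usual hydrogen propagator.

The same argument covers any number of electrons and fixed nuclei, with the collision planes included in $\Sigma$. In each case the short time propagator uses the true classical trajectories, with no smoothing of the Coulomb force.

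*6.4 The inverse square potential on a half line:* Take $M=(0,\infty)$ and

$$V=\tfrac12m\omega^2x^2+b/x^2,\qquad b\ge-\hbar^2/8m,\qquad\nu=\big(\tfrac14+2mb/\hbar^2\big)^{1/2}.$$

Hardy's inequality shows that $\hat H\ge0$. The Laguerre functions

$$f=x^{\nu+1/2}\,L_j^\nu(m\omega x^2/\hbar)\,e^{-m\omega x^2/2\hbar},\qquad j=0,1,\dots,$$

are a complete orthogonal set of solutions of the eigenvalue equation.

For a real cutoff $\zeta$, the quadratic form of $\zeta f$ equals

$$\langle\zeta^2f,\hat Hf\rangle+\frac{\hbar^2}{2m}\int\zeta'^2f^2\,dx .$$

Use the cutoffs (6.1), together with ordinary cutoffs at infinity. Since $f^2=O(x)$ near $0$, the last integral tends to zero. The same identity, applied to differences of cutoffs, shows that $\zeta_kf$ is a Cauchy sequence in the form norm. Each $f$ is thus an eigenfunction of the Friedrichs extension.

Summing by the Hille–Hardy formula, we obtain for $0<\omega t<\pi$ the kernel of ref. 18,

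$$\frac{m\omega\sqrt{xx_0}}{i\hbar\sin\omega t}\;I_\nu\Big(\frac{m\omega xx_0}{i\hbar\sin\omega t}\Big)\exp\Big[\frac{im\omega}{2\hbar}(x^2+x_0^2)\cot\omega t\Big].$$

For $0<\nu<1$, the kernel with $I_{-\nu}$ satisfies the same differential equation and the same initial condition. Those two conditions cannot decide between the signs. Theorem 2 shows that the path integral gives $+\nu$.

## 7. Scaling functions which depend on momenta

Let $M\subset\mathbb R^n$ be a single chart and let $D$ be a box. For real $F\in C_c^\infty(M\times\mathbb R^n)$ write $F^\sharp=\partial^2F/\partial q^i\partial p_i$. Let $Q(F)$ be the bounded self-adjoint operator on $L^2(D)$ with kernel

$$\int\frac{d^np}{(2\pi\hbar)^n}\,e^{ip\cdot(q-q_0)/\hbar}\Big[\frac{F(q,p)+F(q_0,p)}2-\frac{i\hbar}4\big(F^\sharp(q,p)-F^\sharp(q_0,p)\big)\Big].$$

This is the ordering contained in the first order expansion of ref. 3.

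**Theorem 3.** *Let $\alpha=\alpha_0(q)+\beta(q,p)$, with $\alpha_0$ smooth and positive and $\beta\in C_c^\infty(M\times\mathbb R^n)$ real. Put*

$$\hat\alpha=\alpha_0+Q(\beta),\qquad\hat h_0=(\widehat{\alpha_0H})_D+Q(\beta H),$$

*and assume that $\hat\alpha$ is bounded below by a positive constant. Then the path integral (2.4), formed with the exact trajectories of $\alpha(H-E)$, converges to (5.1). With $\hat\alpha^{1/2}$ in place of $\sqrt\alpha$ in (2.5),*

$$\mathcal K_D(t)=\exp\big[-it\,\hat\alpha^{-1/2}\hat h_0\hat\alpha^{-1/2}/\hbar\big].$$

The assumption holds, for example, when $\|Q(\beta)\|<\min_{\bar D}\alpha_0$.

*Step 1: One time step.* Write $\alpha(H-E)=h+F$, with $h=\alpha_0(H-E)$ and $F=\beta(H-E)$. By (3.1), a trajectory of $h$ with initial momentum $p$ has momentum $\Gamma p+w$ at time $s$. If $|p|$ exceeds a fixed number $p_*$, the trajectory avoids the support of $F$ and is also a trajectory of $h+F$. The two short time propagators therefore differ only through the integral over $|p|\le p_*$.

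In that region, for small $\epsilon$, the cutoff and the weights equal $1$, and the classical data are smooth in $(s,q,p)$. By the Hamilton–Jacobi equation, adding $F$ changes $S$ by $-sF+O(s^2)$ and $\sqrt J$ by $-\frac s2F^\sharp+O(s^2)$. Insert these expansions in (2.3), with $s=\pm\epsilon/2$. The remainders are uniform on $\bar D\times\bar D$, so in operator norm

$$PT_\epsilon[h+F]P=PT_\epsilon[h]P-\frac{i\epsilon}\hbar Q(F)+O(\epsilon^2). \tag{7.1}$$

*Step 2: Iteration.* Let $f_k$ be the iterates of $f$ under the left hand side of (7.1). Let $K_{k,l}$ be the product of the factors $PT_{\epsilon_j}[h]P$ for $l<j\le k$. By (7.1) and (3.10),

$$f_k=K_{k,0}f-\frac i\hbar\sum_{l\le k}\epsilon_lK_{k,l}\,Q(F)f_{l-1}+O(|\Delta|).$$

Compare this with Duhamel's equation for $\psi(t)=\exp[-it(\hat h_D+Q(F))/\hbar]f$. The convergence in Theorem 1(a) is uniform over partitions. Since the products are uniformly bounded, it is also uniform on the compact set $\{Q(F)\psi(t):0\le t\le t_*\}$. Hence $e_k=\|f_k-\psi(t_k)\|$ satisfies

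$$e_k\le o(1)+C\sum_{l\le k}\epsilon_le_{l-1},$$

uniformly in $k$. Gronwall's inequality gives $e_N\to0$.

Since $\hat h_D+Q(F)=\hat h_0-E\hat\alpha$, this proves (5.1). Step 1 of Sec. 5 then applies without change. ∎

## 8. Concluding Remarks

(a) The absence of a curvature term is visible in Sec. 3. The mixed determinant $J$ equals $1$ for all $q$ at $(s,\xi)=(0,0)$, so $L\sqrt J$ vanishes there. In the lagrangian scheme, the second derivatives of the Van Vleck determinant survive on the diagonal and produce DeWitt's term.

(b) The argument of Sec. 4.2 also applies with $U(\epsilon)$ in place of $T_\epsilon$. It then gives the Zeno limit for magnetic Schrödinger operators and smooth regions of a closed manifold. The measurement times may be arbitrary, and the error on the smooth states of Theorem 1(a) is $O(|\Delta|^\gamma)$ for every $\gamma<1/4$. We do not claim that $1/4$ is optimal.

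(c) Theorem 2 concerns strong limits, taken in the order given in Sec. 2. We have not proved pointwise convergence of kernels, which is known in flat space for smooth potentials of at most quadratic growth [7]. We have also used the exact short time actions throughout, and make no claim about their first order truncation.

(d) Theorem 3 answers the question of momentum dependent scaling only in a box, and only when $\alpha$ is independent of $p$ at large momenta. Scaling functions which grow with $p$ remain to be treated.
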